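# A short self-contained proof of the Gasper–Rahman orthogonality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the orthogonality relation and norm formula for the Gasper–Rahman multivariable Askey–Wilson polynomials, for all complex $q$ and all complex parameters of modulus less than 1. We assume neither the one-variable orthogonality relation nor the Askey–Wilson integral. The proof uses no summation or transformation theorem, no ladder operators and no contour shift. It rests on the observation that the series defining the Askey–Wilson polynomial $p_n$ is, term by term, an $n$-th $q$-derivative with respect to a parameter. For $n=1$ this leads to the integral. For general $n$ it gives the orthogonality and the norm.

## 1. The theorem

Throughout, $q,a,b,c,d,a_2,\dots,a_s$ are complex numbers of modulus less than 1. For $0\le n\le\infty$ write
$$(u)_n=\prod_{0\le i<n}(1-uq^i),\qquad (u,v,\dots)_n=(u)_n(v)_n\cdots .$$
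Put $z=e^{i\theta}$ and $y=z+1/z=2\cos\theta$. The symbol $uz^{\pm}$ stands for the pair $uz,\,u/z$, so that
$$(uz^\pm)_n=\prod_{0\le i<n}(1-uq^iy+u^2q^{2i}).$$

The Askey–Wilson polynomials and their weight are
$$p_n(z;a,b,c,d)=a^{-n}(ab,ac,ad)_n\sum_{j=0}^n\frac{(q^{-n},abcdq^{n-1},az^\pm)_j}{(q,ab,ac,ad)_j}\,q^j, \tag{1}$$
$$w(z;a,b,c,d)=f(z)f(1/z),\qquad f(z)=\frac{(z^2)_\infty}{(az,bz,cz,dz)_\infty}.$$
The singularities of (1) at $a=0$ and $q=0$ are removable, as Step 1 below shows. Only the term $j=n$ contributes to $y^n$. Since $(q^{-n})_nq^n/(q)_n=(-1)^nq^{-n(n-1)/2}$, we have
$$p_n=(abcdq^{n-1})_n\,y^n+\text{lower powers of }y. \tag{2}$$

Now take $s$ variables $z_k=e^{i\theta_k}$, with $y_k=2\cos\theta_k$, and a multi-index $\mathbf n=(n_1,\dots,n_s)$ of nonnegative integers. Put $N_k=n_1+\dots+n_k$ and $B_k=a_2\cdots a_k$, with $N_0=0$ and $B_1=1$. For $1\le k\le s$ let
$$\alpha_k=aB_kq^{N_{k-1}},\qquad \beta_k=bB_kq^{N_{k-1}},\qquad
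(c_k,d_k)=\begin{cases}(a_{k+1}z_{k+1},\ a_{k+1}/z_{k+1}),&k<s,\\ (c,d),&k=s.\end{cases}$$
The Gasper–Rahman polynomials and their weight are
$$P_{\mathbf n}=\prod_{k=1}^s p_{n_k}(z_k;\alpha_k,\beta_k,c_k,d_k),\qquad
\rho=\frac1{(az_1^\pm,bz_1^\pm)_\infty}\prod_{k=1}^s\frac{(z_k^2,z_k^{-2})_\infty}{(c_kz_k^\pm,d_kz_k^\pm)_\infty}.$$

Following [4], write $a_{s+1}^2=cd$ and $A_k^2=ab\,a_2^2\cdots a_k^2$ for $1\le k\le s+1$. Define
$$\kappa_{\mathbf n}=\prod_{k=1}^s\big(A_{k+1}^2q^{N_k+N_{k-1}-1}\big)_{n_k},\qquad
h_k=\frac{2\pi\,(A_{k+1}^2q^{2N_k})_\infty}{(q^{n_k+1},\,A_k^2q^{N_k+N_{k-1}},\,a_{k+1}^2q^{n_k})_\infty},$$
$$\mu_{\mathbf n}=\frac{h_1\cdots h_s}{(acB_sq^{N_s},\,adB_sq^{N_s},\,bcB_sq^{N_s},\,bdB_sq^{N_s})_\infty}.$$
All these numbers are nonzero. Let $\mathbf y^{\mathbf m}=y_1^{m_1}\cdots y_s^{m_s}$. Write $\mathbf m\prec\mathbf n$ if $m_k<n_k$ at the first index where $\mathbf m$ and $\mathbf n$ differ.

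**Theorem.**

**(i)** $P_{\mathbf n}$ is a polynomial in $y_1,\dots,y_s$ of total degree $N_s$. It equals $\kappa_{\mathbf n}\mathbf y^{\mathbf n}$ plus a linear combination of monomials $\mathbf y^{\mathbf m}$ with $\mathbf m\prec\mathbf n$.

**(ii)** For $\mathbf m\preceq\mathbf n$,
$$\int_{[0,\pi]^s}P_{\mathbf n}\,\mathbf y^{\mathbf m}\rho\;d\theta_1\cdots d\theta_s=\mu_{\mathbf n}\,\delta_{\mathbf m,\mathbf n}.$$

**(iii)** For all $\mathbf m$ and $\mathbf n$,
$$\int_{[0,\pi]^s}P_{\mathbf n}P_{\mathbf m}\,\rho\;d\theta_1\cdots d\theta_s=\kappa_{\mathbf n}\mu_{\mathbf n}\,\delta_{\mathbf m,\mathbf n}.$$

After the substitution $x_k=\cos\theta_k$, part (iii) is exactly the main theorem of Gasper and Rahman [4, (2.2)–(2.4)]. Their norm $\lambda_{\mathbf n}(q)$ is $\kappa_{\mathbf n}\mu_{\mathbf n}$.

## 2. Earlier proofs, and what is new

### Earlier proofs

Gasper and Rahman [4] integrate out one variable at a time. Iliev [7, Theorem 2.1] gives a shorter form of the same induction. Both quote the case $s=1$, which is the theorem of Askey and Wilson [2] and contains nearly all of the difficulty.

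There are also proofs through the representation theory of $U_q(\mathfrak{su}(1,1))$, by Koelink and Van der Jeugt [9] for $s=2$ and by Groenevelt [6] in general. They require more machinery and restrict the parameters.

The simplest complete proofs that I know therefore combine the induction of [4, 7] with one of two proofs of the case $s=1$.

* **The summation route** ([2]; [5, §7.5]). One first evaluates the Askey–Wilson integral by a separate argument, such as that of Askey [1] or Rahman [11]. One then obtains the orthogonality and norm from the $q$-Pfaff–Saalschütz sum. Liu [10] replaces this second stage by a generating function, which itself needs a $q$-series expansion theorem.
* **The operator route** (Kalnins and Miller [8]; see also Atakishiyev and Suslov [3]). One introduces lowering and raising operators in $z$, computes their action on the series (1), and proves that they are adjoint by shifting a contour. Orthogonality follows from a second-order eigenvalue equation, and the norm from a recursion in $n$.

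### What is new

The theorem is Gasper and Rahman's. The contribution here is a simpler complete proof, built on the single identity (4) below. That identity is a Rodrigues formula in the parameter $a$. The usual Rodrigues formula in the variable $z$ has to be derived, whereas (4) only restates the definition (1).

| Task | Earlier proofs | This proof |
|---|---|---|
| Functional equation of the integral | A contour shift, or a separate evaluation | Two identical sums cancel; then (4) with $n=1$ |
| Orthogonality | A summation theorem, or adjoint operators and an eigenvalue equation | An $n$-th $q$-derivative kills polynomials of degree less than $n$ |
| Norm | A summation theorem, or a recursion in $n$ | The $n$-th $q$-derivative of $1/(1-at)$ |
| Several variables | Iterated integration of $P_{\mathbf n}P_{\mathbf m}$ | Iterated integration of $P_{\mathbf n}$ against a monomial |

The comparison is between complete proofs. If the case $s=1$ is granted, the induction in [7] is already about as short as our Step 4. The saving is in the part that [4] and [7] quote.

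Several ingredients are borrowed.

* Formula (3) is classical. Wang and Chu [12] survey its use in proving terminating summations, including the $q$-Pfaff–Saalschütz sum, and $q$-derivatives in a parameter are a theme of Liu's work.
* Evaluating the integral from a functional equation and a special value goes back to Askey [1].
* Deriving that equation from $\int p_1w\,d\theta=0$ follows the operator approach [8]. Our identity (6) is a form of the Pearson equation for $w$; compare [3].
* The test polynomials in Step 3 are those of [2], and the order of integration in Step 4 is that of [4].

No result from these sources is assumed below.

## 3. The proof

### Step 1. The definition is a Rodrigues formula

Let $\partial$ be the $q$-derivative in the parameter $a$:
$$\partial F(a)=\frac{F(a)-F(aq)}{a}.$$
Since $\partial a^j=(1-q^j)a^{j-1}$, the operator $\partial^n$ kills polynomials in $a$ of degree less than $n$. For $aq\ne0$,
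$$\partial^nF(a)=a^{-n}\sum_{j=0}^nC_{n,j}F(aq^j),\qquad C_{n,j}=\frac{(q^{-n})_j}{(q)_j}\,q^j. \tag{3}$$
This follows by induction from $C_{n+1,j}=C_{n,j}-q^{-n}C_{n,j-1}$, where $C_{n,-1}=0$.

Fix $n\ge1$, and put
$$t=bcdq^{n-1},\qquad F(a)=\frac{(ab,ac,ad)_\infty}{(at,az^\pm)_\infty}.$$
Then $F(aq^j)/F(a)=(at,az^\pm)_j/(ab,ac,ad)_j$. So, by (3), the definition (1) says that
$$p_n=(ab,ac,ad)_n\,\frac{\partial^nF}{F}.$$

The weight $w$ depends on $a$ only through the factor $1/(az^\pm)_\infty$. Let $g$ be a polynomial in $y$ that does not depend on $a$. Multiply the last identity by $gw$ and integrate. The finite sum (3) commutes with the integral, so
$$\boxed{\ \int_0^\pi p_n\,g\,w\,d\theta=\frac{(at)_\infty}{(abq^n,acq^n,adq^n)_\infty}\;\partial^n\!\left[\frac{(ab,ac,ad)_\infty}{(at)_\infty}\int_0^\pi g\,w\,d\theta\right].\ } \tag{4}$$

*Zero parameters.* For $|z|=1$, the function $F$ is holomorphic and nonzero for $(q,a,b,c,d)$ in the unit polydisc. The operator $\partial$ preserves holomorphy, because $F(a)-F(aq)$ vanishes at $a=0$. Hence $p_n$, which by (1) is a polynomial in $y,b,c,d,a^{\pm1},q^{\pm1}$, contains no negative power of $a$ or $q$. This defines $p_n$ when $aq=0$. By continuity, we may assume from now on that $q$ and all the parameters are nonzero.

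### Step 2. The case $n=1$ gives the integral

We prove that
$$I(a,b,c,d):=\int_0^\pi w\,d\theta=\frac{2\pi\,(abcd)_\infty}{(q,ab,ac,ad,bc,bd,cd)_\infty}. \tag{5}$$

The Taylor series $f(z)=\sum_{j\ge0}f_jz^j$ has radius of convergence greater than 1. On the unit circle consider
$$G(z)=(z-q/z)\,f(z)f(q/z).$$
Its constant term is zero, because $zf(z)f(q/z)$ and $(q/z)f(z)f(q/z)$ both have constant term $\sum_jf_jf_{j+1}q^{j+1}$.

Let $e_1,\dots,e_4$ be the elementary symmetric functions of $a,b,c,d$. For $z\neq\pm1$, the definition of $f$ gives
$$f(q/z)=f(1/z)\,\frac{(1-a/z)(1-b/z)(1-c/z)(1-d/z)}{(1-z^{-2})(1-qz^{-2})},$$
and hence
$$G(z)=\frac{z^2-e_1z+e_2-e_3z^{-1}+e_4z^{-2}}{z-z^{-1}}\;w.$$
Since $w$ is invariant under $z\mapsto1/z$,
$$G(z)+G(1/z)=\big((1-e_4)y-e_1+e_3\big)\,w=p_1w. \tag{6}$$
The last equality comes from expanding the case $n=1$ of (1), which reads
$$ap_1=(1-ab)(1-ac)(1-ad)-(1-abcd)(1-ay+a^2).$$
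Therefore $\int_0^\pi p_1w\,d\theta=\int_{-\pi}^{\pi}G(e^{i\theta})\,d\theta=0$.

Now (4), with $n=1$ and $g=1$, shows that
$$K(a,b,c,d)=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{(abcd)_\infty}\,I(a,b,c,d)$$
is unchanged by $a\mapsto aq$. As $K$ is symmetric and continuous,
$$K(a,b,c,d)=\lim_{j\to\infty}K(aq^j,bq^j,cq^j,dq^j)=K(0,0,0,0).$$

To find this constant, choose $r$ with $r^2=q$ and take $(a,b,c,d)=(r,-r,q,-q)$. Multiplying factors in pairs gives $(u,-u,ru,-ru)_\infty=(u^2)_\infty$. With $u=rz$ this shows that $f(z)=1-z^2$, so
$$I=\int_0^\pi4\sin^2\theta\,d\theta=2\pi.$$
With $u=q$ and then $u=rq$ it shows that
$$(q,ab,ac,ad)_\infty=(q^2)_\infty,\qquad (q^2,bc,bd,cd)_\infty=(q^3)_\infty=(abcd)_\infty .$$
Thus $K=2\pi$, which proves (5).

### Step 3. General $n$ gives the moments

We prove that, for $0\le m\le n$,
$$\int_0^\pi p_n\,y^m\,w\,d\theta=\delta_{m,n}H_n,\qquad
H_n=\frac{2\pi\,(abcdq^{2n})_\infty}{(q^{n+1},abq^n,acq^n,adq^n,bcq^n,bdq^n,cdq^n)_\infty}. \tag{7}$$

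For $n=0$ this is (5), so let $n\ge1$. The polynomial $g_m=(dz^\pm)_m$ has degree $m$ in $y$ and leading coefficient $\ell_m=\prod_{i<m}(-dq^i)\neq0$. It therefore suffices to show that $\int_0^\pi p_ng_mw\,d\theta=\delta_{m,n}\ell_nH_n$ for $m\le n$.

We have $g_mw=w(z;a,b,c,dq^m)$. By (5), the square bracket in (4) for $g=g_m$ is
$$\frac{2\pi}{(q,bc,bdq^m,cdq^m)_\infty}\,R_m(a),\qquad
R_m(a)=(ad)_m\,\frac{(abcdq^m)_\infty}{(abcdq^{n-1})_\infty}.$$
The factor in front of $R_m$ does not depend on $a$.

**If $m<n$,** then $R_m=(ad)_m\,(abcdq^m)_{n-1-m}$ is a polynomial in $a$ of degree $n-1$. So $\partial^nR_m=0$, and the integral vanishes.

**If $m=n$,** then division with remainder gives
$$R_n=\frac{(ad)_n}{1-at}=\frac{(d/t)_n}{1-at}+\text{a polynomial in $a$ of degree }n-1.$$
The definition of $\partial$ gives $\partial\,\dfrac1{(at)_j}=\dfrac{t(1-q^j)}{(at)_{j+1}}$. Also
$$t^n(d/t)_n=\prod_{i<n}(t-dq^i)=\prod_{i<n}(-dq^i)(1-bcq^{n-1-i})=\ell_n\,(bc)_n.$$
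Hence $\partial^nR_n=\ell_n\,(q,bc)_n/(at)_{n+1}$, and (4) becomes
$$\int_0^\pi p_ng_nw\,d\theta=\frac{(at)_\infty}{(abq^n,acq^n,adq^n)_\infty}\cdot\frac{2\pi}{(q,bc,bdq^n,cdq^n)_\infty}\cdot\frac{\ell_n\,(q,bc)_n}{(at)_{n+1}}.$$
This equals $\ell_nH_n$, because $atq^{n+1}=abcdq^{2n}$. So (7) is proved.

### Step 4. Proof of the theorem

Let $p^{(k)}$ be the $k$-th factor of $P_{\mathbf n}$. Note that
$$\alpha_k\beta_k=A_k^2q^{2N_{k-1}},\qquad c_kd_k=a_{k+1}^2. \tag{8}$$

**(i)** For $k<s$, the $j$-th term of the series (1) for $p^{(k)}$ is a constant multiple of
$$(\alpha_kz_k^\pm)_j\,(\alpha_ka_{k+1}q^jz_{k+1}^\pm)_{n_k-j}.$$
So $p^{(k)}$ is a polynomial in $y_k,y_{k+1}$ of total degree at most $n_k$. The last factor $p^{(s)}$ is a polynomial in $y_s$ alone. By (2) and (8), for every $k$,
$$p^{(k)}=\big(A_{k+1}^2q^{N_k+N_{k-1}-1}\big)_{n_k}\,y_k^{n_k}+\text{terms of lower degree in }y_k.$$
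The displayed monomial is thus the $\prec$-largest one in $p^{(k)}$. The order $\prec$ is compatible with multiplication, so taking the product over $k$ proves (i).

**(ii)** For $1\le k\le s$ put
$$u_k=\frac1{(\alpha_kz_k^\pm,\beta_kz_k^\pm)_\infty},\qquad v_k=\frac{(z_k^2,z_k^{-2})_\infty}{(c_kz_k^\pm,d_kz_k^\pm)_\infty},$$
and let
$$u_{s+1}=\frac1{(acB_sq^{N_s},adB_sq^{N_s},bcB_sq^{N_s},bdB_sq^{N_s})_\infty}.$$
Then $u_kv_k=w(z_k;\alpha_k,\beta_k,c_k,d_k)$. These four parameters have modulus less than 1 and do not involve $\theta_k$, so (7) applies.

In (7), the four factors that pair $\alpha_k$ or $\beta_k$ with $c_k$ or $d_k$ make up exactly $u_{k+1}$. For $k<s$ this is because $\alpha_ka_{k+1}q^{n_k}=\alpha_{k+1}$ and $\beta_ka_{k+1}q^{n_k}=\beta_{k+1}$. For $k=s$ it is the definition of $u_{s+1}$. By (8), the remaining factors make up $h_k$. Thus
$$\int_0^\pi u_k\;p^{(k)}y_k^{m_k}v_k\;d\theta_k=\delta_{m_k,n_k}\,h_k\,u_{k+1}\qquad(m_k\le n_k). \tag{9}$$

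The integrand in (ii) is the continuous function
$$u_1\prod_{k=1}^s p^{(k)}y_k^{m_k}v_k,$$
and the factors with index greater than $k$ do not involve $\theta_k$. Apply (9) for $k=1,2,\dots$ in turn. If $\mathbf m\prec\mathbf n$, we get zero at the first index where $m_k\ne n_k$. If $\mathbf m=\mathbf n$, we get $h_1\cdots h_su_{s+1}=\mu_{\mathbf n}$.

**(iii)** The integral is symmetric in $\mathbf m$ and $\mathbf n$, so we may assume $\mathbf m\preceq\mathbf n$. Expand $P_{\mathbf m}$ by (i) and apply (ii). $\qquad\blacksquare$

## 4. Completeness and the second system

The other assertions of [4, §2] follow at once.

**Completeness.** By (i), the polynomials $P_{\mathbf n}$ with $N_s\le N$ have total degree at most $N$. Their leading monomials run exactly once through the monomials of total degree at most $N$. They therefore form a basis of the polynomials of total degree at most $N$.

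**The second system.** As observed in [4], the weight $\rho$ is invariant under the reversal
$$a\leftrightarrow c,\qquad b\leftrightarrow d,\qquad a_k\leftrightarrow a_{s+2-k},\qquad \theta_k\leftrightarrow\theta_{s+1-k}.$$
Apply this to the theorem, together with $n_k\leftrightarrow n_{s+1-k}$, and put $T_k=\prod_{j=k+1}^sa_jq^{n_j}$. It follows that the polynomials
$$\tilde P_{\mathbf n}=p_{n_1}(z_1;cT_1,dT_1,a,b)\prod_{k=2}^sp_{n_k}\big(z_k;cT_k,dT_k,a_kz_{k-1},a_k/z_{k-1}\big)$$
form a second complete orthogonal system for $\rho$. Their norms are the reversed values of $\kappa_{\mathbf n}\mu_{\mathbf n}$. This is [4, (2.10)–(2.11)]; in the arXiv version of (2.10), $ae^{\pm i\theta_{k-1}}$ is a misprint for $a_ke^{\pm i\theta_{k-1}}$.

Since zero parameters are allowed, the theorem also contains the dual $q$-Hahn and Al-Salam–Chihara cases, $b=0$ and $a=b=0$, considered in [4, §3].
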